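\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{identity}{Identity}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\trl}{\operatorname{tr}_{\mathrm l}}
\newcommand{\trr}{\operatorname{tr}_{\mathrm r}}
\newcommand{\TL}{\mathsf{TL}}
\newcommand{\la}{\lambda}
\newcommand{\se}{\mathsf e}
\newcommand{\sg}{\mathsf g}
\newcommand{\sE}{\mathsf E}
\newcommand{\bt}{\mathbf t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\begin{document}

\begin{center}
{\Large\bf The critical RSOS chains in the trivial topological sector:}

{\Large\bf factorization of the density matrix}
\end{center}
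\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It has been observed, on short segments, that the reduced density matrices of the critical RSOS chains in the trivial topological sector can be expressed in terms of a single two-point function. We prove this factorization for segments of any length and for all the ADE models. The coefficients depend neither on the length of the chain nor on the eigenstate. The density matrix satisfies functional equations at the inhomogeneity parameters of the chain. We transform them, by exchanging the role of two sets of variables, into a recursion which involves only the spectral parameters of the segment. The transformation uses a $T$-$Q$ equation on the space of local operators, which we solve at the relevant roots of unity by means of the positivity of the Markov trace. In the homogeneous limit, every multi-point local height probability is a universal polynomial in the Taylor coefficients of the two-point function.
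\end{abstract}

\section{Introduction}

The restricted solid-on-solid (RSOS) models \cite{ABF84} and their ADE generalizations \cite{Pas87} are the standard lattice realizations of the unitary minimal conformal field theories. Their quantum chains include the three-state Potts chain and the chain of Fibonacci anyons \cite{Fei07}. In the massive regime, their multi-point local height probabilities are given by multiple integrals \cite{LukP96}. Much less is known at criticality and in finite volume.

For the Heisenberg chains, such integrals are known to \emph{factorize} into sums of products of one- and two-point functions. This was discovered in \cite{BooK01}, derived for the ground state from the reduced qKZ equation in \cite{BJMST1,BJMST2}, and extended to finite length and temperature in \cite{JMS09}. A second proof in the isotropic case \cite{AufK12} uses discrete functional equations, which hold only at the inhomogeneity parameters. Quantum group invariant operators were considered in \cite{BJMST3}.

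The discrete functional equations for face models were obtained by Frahm and Westerfeld \cite{FraW21}. In that work, and in its continuation with Gro{\ss}pietsch and Kakuschke \cite{WesGKF23}, the density matrix of a few sites of the critical RSOS chain was found to factorize. In the topological sector containing the ground state only one function appears, and its coefficients do not depend on the state. Short segments of related face models were studied in \cite{TavR24,TavAR26}. To our knowledge, factorization for segments of arbitrary length has remained open. It cannot be obtained by specializing the six-vertex formulas. These concern a generic deformation parameter $q$ and in general have poles at roots of unity, whereas the RSOS models exist only at roots of unity.

The functional equations form a linear system whose size grows with the length $L$ of the chain, and in which the inhomogeneity parameters enter every row. Kitanine, Maillet, Niccoli and Terras \cite{KitMNT18} met the same difficulty for scalar products of the open XXZ chain. There, a Vandermonde determinant labelled by the inhomogeneities is dressed by a function of a second set of variables. Their idea is to exchange the roles of the two sets, so that the poles of the dressing function carry all the information. Our treatment of the density matrix has a similar structure, the second set being the spectral parameters of the segment. The dressing is now an operator. We reduce it to a scalar by means of a $T$-$Q$ equation on the space of local operators, and a comparison of residues then gives the factorization (Theorem~\ref{th-main}).

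Three ingredients come from earlier work. The form of our recursion is that of \cite{BJMST1}. A transfer matrix acting on local operators appears in \cite{BJMST1,BJMST4}. The passage from a first order matrix equation to a $T$-$Q$ equation is modelled on the quantum Cayley--Hamilton identity \cite{CheF08}. The new ingredient is a norm estimate, which replaces the genericity of $q$.

Section~\ref{sec-model} introduces the model, and Section~\ref{sec-D} the density matrices and their functional equations. Section~\ref{sec-TQ} is devoted to the $T$-$Q$ equation. Section~\ref{sec-main} contains the main result, its homogeneous limit, and a determinant representation of the two-point function. The technical proofs are given in three appendices.

\section{The critical RSOS chain}\label{sec-model}

We fix an integer $r\ge4$ and set
\begin{equation}
 \eta=i\pi/r,\qquad q=e^\eta,\qquad d=q+q^{-1}\in(1,2).
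\end{equation}
We write $z=e^{2\la}$ and $f^\pm(\la)=f(\la\pm\eta)$. A \emph{polynomial of range} $[a,b]$ is a linear combination of $e^{a\la},e^{(a+2)\la},\dots,e^{b\la}$.

\subsection{Temperley--Lieb algebra and transfer matrix}

We consider linear combinations of Temperley--Lieb diagrams, closed loops having weight $d$. The product $XY$ places $X$ above $Y$, and $X^*$ is the antilinear reflection in a horizontal line. The closure of the leftmost strand, of the rightmost strand and of all strands are denoted by $\trl$, $\trr$ and $\Tr$. For these values of $d$, the form $\Tr(X^*Y)$ is positive semi-definite, and its null vectors form an ideal for composition and juxtaposition \cite{Jon83,GHJ89}. We always work modulo this ideal.

Let $\TL_m$ be the resulting algebra on $m$ strands, in which $e_j$ joins the strands $j$ and $j+1$. If $e$ joins the first two strands and $X$ acts trivially on the first one, then
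\begin{equation}\label{pull}
 \trl(Xe)=\trl(eX)=X,\qquad eXe=e\,\trl X .
\end{equation}
Moreover, every element of $\TL_m\,e$ (respectively $e\,\TL_m$) is of the form $Xe$ (respectively $eX$) with such an $X$.

The operators
\begin{equation}
 R_j(x)=\sinh(x+\eta)-\sinh(x)\,e_j,\qquad \bar R_j(x)=\frac{R_j(x)}{\sinh(x+\eta)},
\end{equation}
satisfy the Yang--Baxter equation, and their limits $g_j^{\pm1}=\bar R_j(\pm\infty)=1-q^{\mp1}e_j$ are braid generators. We have $\bar R_j(x)^{-1}=\bar R_j(-x)$ and $\bar R_j(x)^*=\bar R_j(-\bar x)$. Hence $g_j$ is unitary, and so is $\bar R_j(x)$ for $\operatorname{Im}x\in\{0,\pi/2\}$. A quarter turn of the diagram changes $R(x)$ into $R(-x-\eta)$. Expanding the products, one also finds
\begin{equation}\label{fusion}
 e_{j+1}R_j(x-\eta)R_{j+1}(x)=R_j(x)R_{j+1}(x-\eta)e_j
 =-\sinh(x+\eta)\sinh(x-\eta)\,e_{j+1}e_j .
\end{equation}

Let $L$ be even, and let $\mathcal H$ be the Hilbert space of diagrams with $L$ upper ends and no lower end. For inhomogeneity parameters $\xi_1,\dots,\xi_L$, the monodromy and transfer matrices are
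\begin{equation}
 M(\la)=R_{L-1}(\la-\xi_L)\cdots R_0(\la-\xi_1),\qquad
 \cT(\la)\psi=\trr\big[M(\la)(1\otimes\psi)\big].
\end{equation}
Thus $M(\la)$ carries a \emph{line} with parameter $\la$ across $L$ strands, from left to right, and $\cT(\la)$ closes this line into a ring around $\psi$. The operators $\cT(\la)$ commute and are polynomials of range $[-L,L]$. We set
\begin{equation}
 W(\la)=\prod_{k=1}^L\sinh(\la-\xi_k),\qquad \delta(\la)=W(\la+\eta)\,W(\la-\eta).
\end{equation}

\begin{lemma}\label{lem-double}
Consider two adjacent lines crossing the $L$ strands, listed from left to right.
\begin{enumerate}
\item[(i)] A cap on the upper ends of the lines $(\la-\eta,\la)$, or a cup on the lower ends of the lines $(\la,\la-\eta)$, can be pulled across the $L$ strands. This produces the factor $\delta(\la)$.
\item[(ii)] The lines $(\xi_k-\eta,\xi_k)$ have their lower ends joined, and the lines $(\xi_k,\xi_k-\eta)$ have their upper ends joined.
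\item[(iii)] $\cT(\xi_k)\,\cT(\xi_k-\eta)=\delta(\xi_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) is \eqref{fusion}, used $L$ times. Since $R(0)\propto1$ and $R(-\eta)\propto e$, the two lines in (ii) are joined at the strand $k$. By \eqref{fusion}, the junction can be pulled to the stated ends. In particular, the double line $(\xi_k,\xi_k-\eta)$ is unchanged when $e/d$ is applied to its upper ends. Close it around $\psi$, slide $e$ to the lower ends and use (i). The result is $\delta(\xi_k)\Tr(e)\,\psi/d=\delta(\xi_k)\psi$.
\end{proof}

From now on the $\xi_k$ are real. Reflecting the ring gives $\cT(\la)^*=\cT(\bar\la-\eta)$, so that $\mathcal H$ has an orthonormal basis of joint eigenvectors. The unitarity of $\bar R$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{bound-T}
 \|\cT(\la)\|\le d\,|W(\la+\eta)|\qquad(\la\in\mathbb R).
\end{equation}
For $\la\to\pm\infty$ the line becomes a braid and slides off $\psi$, so that $\cT(\la)/W(\la+\eta)$ tends to $d\,(-q^{\mp1})^{L/2}$. In the homogeneous case $\xi_k=0$, the operator $\cT(0)$ is $\sinh^L\eta$ times the rotation by one step. The logarithmic derivative at $\la=0$ gives the periodic Hamiltonian $H=-\sum_{j=1}^Le_j$.

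\subsection{Heights}

Let $G$ be an ADE diagram with Coxeter number $r$. The RSOS model of \cite{ABF84} is the case $G=A_{r-1}$. Let $S_a>0$ be the Perron--Frobenius vector of $G$, with $\sum_aS_a^2=1$. Diagrams act on paths on $G$, a cup or a cap creating or removing the steps $a\to b\to a$ with amplitude $\sqrt{S_b/S_a}$. This is a $*$-representation, so null vectors act as zero.

The space of states of the periodic RSOS chain is spanned by the closed paths of length $L$. We embed $\mathcal H$ isometrically into it by
\begin{equation}\label{embed}
 \Psi(a_0,\dots,a_L)=S_{a_0}\,\langle a_0,\dots,a_L|\,\psi\,|a_0\rangle .
\end{equation}
For a single diagram $\psi$, a non-zero amplitude \eqref{embed} is the product of $S_a^{1-k/2}$ over the regions of the diagram, where $a$ is the height of the region and $k$ the number of arcs bordering it. The embedding therefore intertwines the rotations as well as the $e_j$, and hence the transfer matrices. Its image is the \emph{trivial topological sector}.

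This sector contains a ground state of $H$, which is non-degenerate in $\mathcal H$. Indeed, $-H$ is non-negative and irreducible on the paths with $a_0$ in a given sublattice. The restriction of \eqref{embed} to these paths is injective and sends diagrams to non-negative vectors, so the Perron--Frobenius theorem applies.

\section{Density matrices and discrete functional equations}\label{sec-D}

Let $\psi$ be a normalized joint eigenvector with eigenvalue $\tau(\la)$. Let $M(\la_1,\dots,\la_m)$ carry $m$ adjacent lines $(\la_1,\dots,\la_m)$ across the $L$ strands. The inhomogeneous density matrix and the two-point function are
\begin{align}
 &D_m(\la_1,\dots,\la_m)=\frac{(\psi^*\otimes1_m)\,M(\la_1,\dots,\la_m)\,(1_m\otimes\psi)}{\tau(\la_1)\cdots\tau(\la_m)}\in\TL_m,\\
 &\omega(\la,\mu)=\Tr\big[e\,D_2(\la,\mu)\big].
\end{align}
They are rational functions of the $e^{2\la_j}$.

In the homogeneous case, $M(0,\dots,0)$ is a multiple of the identity and $\psi$ is an eigenvector of the rotation. Hence, for $m\le L$, we have $D_m(0,\dots,0)=\trr^{L-m}(\psi\psi^*)$. On paths, $\trr$ sums over the last height $a_{k+1}$ with weight $S_{a_{k+1}}/S_{a_k}$. For two paths $\mathbf a,\mathbf b$ of length $m$ with the same end points, this gives
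\begin{equation}\label{LHP}
 \langle\Psi|\big(|\mathbf b\rangle\langle\mathbf a|\big)|\Psi\rangle
 =S_{a_0}S_{a_m}\,\langle\mathbf a|\,D_m(0,\dots,0)\,|\mathbf b\rangle .
\end{equation}
The diagonal entries are the multi-point local height probabilities.

\subsection{Functional equations}

The Yang--Baxter equation shows that conjugation by $\bar R(\la_j-\la_{j+1})$ exchanges $\la_j$ and $\la_{j+1}$ in $D_m$. Closing the last line produces a ring around $\psi$, and closing the first line produces a ring around $\psi^*$. Therefore
\begin{equation}\label{closure}
 \trr D_m=D_{m-1}(\la_1,\dots,\la_{m-1}),\qquad \trl D_m=D_{m-1}(\la_2,\dots,\la_m).
\end{equation}
In particular, $D_1=1/d$ and
\begin{equation}\label{D2}
 D_2=\frac1{d^2}+\frac{\omega-d^{-1}}{d^2-1}\Big(e-\frac1d\Big).
\end{equation}

We now single out the first line. Fix distinct real numbers $\mu_1,\dots,\mu_n$ and label the strands by $0,\dots,n$. We identify $\TL_n$ with the elements of $\TL_{n+1}$ which act trivially on the strand $0$, and write $\sE=\trl:\TL_{n+1}\to\TL_n$. Set
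\begin{equation}
 \phi(\la)=D_{n+1}(\la,\mu_1,\dots,\mu_n),\qquad D'=D_n(\mu_1,\dots,\mu_n).
\end{equation}
Let $D''_j$ be the matrix $D_{n-1}$ with $\mu_j$ omitted, acting on the strands $2,\dots,n$. Then
\begin{equation}\label{phi-inf}
 \sE\,\phi(\la)=D',\qquad \phi(\pm\infty)=D'/d,
\end{equation}
the second relation holding because a braid slides off $\psi^*$. Lemma~\ref{lem-double}(i) gives
\begin{equation}\label{qdet}
 e_0\,\phi(\mu_1-\eta)=\rho(\mu_1)\,e_0D_1'',\qquad
 \phi(\mu_1+\eta)\,e_0=\rho^+(\mu_1)\,e_0D_1'',\qquad \rho=\frac{\delta}{\tau\,\tau^-}.
\end{equation}

Add a strand $-1$ on the left, and write $\se=e_{-1}$, $\sg=g_{-1}$. For $X\in\TL_{n+2}$ we define
\begin{equation}\label{Theta}
 \Theta_\la(X)=\trr\big[S(\la)\,X\,S(\la)^{-1}\big],\qquad
 S(\la)=\bar R_{n-1}(\la-\mu_n)\cdots\bar R_0(\la-\mu_1),
\end{equation}
the strands of the result being renumbered $0,\dots,n$. This gives three operators on $\TL_{n+1}$:
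\begin{equation}
 \cA(\la)Z=\Theta_\la(Z\se),\qquad \cB(\la)Z=\Theta_\la(\se Z),\qquad
 \bt(\la)Z=\Theta_\la(\sg Z\sg^{-1}).
\end{equation}
They are rational in $z$, with at most simple poles, located at $\mu_j\pm\eta$. The next statement is the Temperley--Lieb form of the equations of \cite{AufK12,FraW21}.

\begin{proposition}\label{prop-disc}
If $\xi=\xi_k$ differs from all the $\mu_j$, then
\begin{equation}\label{disc}
 \phi(\xi-\eta)=\cA(\xi)\,\phi(\xi),\qquad \phi(\xi)=\cB(\xi-\eta)\,\phi(\xi-\eta).
\end{equation}
\end{proposition}

\begin{proof}
We have $\tau(\xi)\tau(\xi-\eta)=\delta(\xi)\ne0$. By Lemma~\ref{lem-double}(ii), the element $X=D_{n+2}(\xi-\eta,\xi,\mu_1,\dots,\mu_n)$ belongs to $\TL_{n+2}\,\se$. Hence $X=\trl(X)\,\se=\phi(\xi)\,\se$. Conjugation by $S(\xi)$ moves the line $\xi$ to the last position, so $\Theta_\xi(X)=\phi(\xi-\eta)$ by \eqref{closure}. The second equation follows in the same way from $D_{n+2}(\xi,\xi-\eta,\mu_1,\dots,\mu_n)=\se\,\phi(\xi-\eta)$.
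\end{proof}

\subsection{Regular and admissible eigenvectors}

The scalar counterpart of \eqref{disc} is the following system, for a polynomial $p$ of range $[-L,L-2]$:
\begin{equation}\label{scalar}
 \tau(\xi_k-\eta)\,p(\xi_k)+\tau(\xi_k)\,p(\xi_k-\eta)=0,\qquad 1\le k\le L .
\end{equation}
With $\xi_k^{(h)}=\xi_k-h\eta$, its matrix is the dressed Vandermonde matrix
\begin{equation}\label{J}
 \mathcal J_{kj}=\sum_{h=0}^1\tau(\xi_k^{(1-h)})\,e^{(2j-2-L)\xi_k^{(h)}} .
\end{equation}
We call $\psi$ \emph{regular} if $\det\mathcal J\neq0$. We call it \emph{admissible} if it is a limit of regular eigenvectors, the inhomogeneities being allowed to vary.

\begin{proposition}\label{prop-reg}
For $(\xi_1,\dots,\xi_L)$ in a dense open subset of $\mathbb R^L$, all joint eigenvectors are regular.
\end{proposition}

This is proved in Appendix~\ref{app-J}. By compactness, $\mathcal H$ has an orthonormal basis of admissible eigenvectors for \emph{all} real inhomogeneities. Any eigenvector whose joint eigenvalue is simple is thus admissible. This applies in particular to the ground state of the homogeneous chain.

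\section{A $T$-$Q$ equation on the space of local operators}\label{sec-TQ}

Let $\cW=\ker\sE$, so that $\TL_{n+1}=\TL_n\oplus\cW$. By \eqref{pull},
\begin{equation}\label{gZg}
 \sg Z\sg^{-1}=Z+\sE(Z)\,\se-q\,Z\se-q^{-1}\se Z .
\end{equation}
This expression equals $Z$ if $Z\in\TL_n$, and closing its strand $-1$ always gives $\sE(Z)$. Hence $\bt(\la)$ preserves both $\TL_n$ and $\cW$. Since $\Theta_\la(Z)\in\TL_n$ for every $Z\in\TL_{n+1}$, we also obtain
\begin{equation}\label{CH}
 \bt\equiv\cA\,\sE-q\,\cA-q^{-1}\cB\pmod{\TL_n}.
\end{equation}

The braids $U=S(\pm\infty)\,\sg^{\pm1}$ carry the first strand across all the others, so that $\trr(UXU^{-1})=\trl X$. Thus $\Theta_{\pm\infty}(X)=\trl(\sg^{\mp1}X\sg^{\pm1})$. Using \eqref{pull} and $\sg^{\pm2}=1+(q^{\mp3}-q^{\mp1})\se$, we find
\begin{equation}\label{limits}
 \cA(\pm\infty)=-q^{\mp2}+q^{\mp1}\sE,\qquad \bt(+\infty)=d,\qquad \bt(-\infty)|_\cW=q^3+q^{-3}.
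\end{equation}

The following estimate is the one which takes the place of genericity.

\begin{lemma}\label{lem-pos}
Let $P$ be a function with values in $\cW$ or in $\cW^*$, holomorphic in the closed strip $|\operatorname{Im}\la-\pi/2|\le\pi/r$ and exponentially decreasing at both ends. Suppose that $P^++P^-=\pm\bt P$, where $\bt$ acts on the right in the case of $\cW^*$. Then $P=0$.
\end{lemma}

\begin{proof}
On the line $\operatorname{Im}\la=\pi/2$, the element $S(\la)\sg$ is unitary. The map $Z\mapsto1\otimes Z$ has norm $\sqrt d$. So has $\trr$, which is the adjoint of $Z\mapsto Z\otimes1$. Hence $\|\bt(\la)\|\le d$ on this line. The Fourier transform along the line turns $P\mapsto P^++P^-$ into multiplication by $2\cosh(\pi k/r)\ge2$. In the $L^2$ norm we get $2\|P\|\le d\,\|P\|$, and $d<2$.
\end{proof}

Set $w(\la)=\prod_j\sinh(\la-\mu_j)$. We denote by $\mathcal S$ the space of $\cW^*$-valued solutions of
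\begin{equation}\label{TQ}
 Q(\la)\,\bt(\la)=Q(\la+\eta)+Q(\la-\eta)
\end{equation}
such that $wQ$ is a polynomial of range $[-n-3,n+1]$. Such a solution has at most simple poles at the $\mu_j$. It is $O(e^\la)$ at $+\infty$ and $O(e^{-3\la})$ at $-\infty$. We extend $Q(\la)$ by zero on $\TL_n$, so that \eqref{TQ} holds on the whole of $\TL_{n+1}$.

\begin{proposition}\label{prop-TQ}
For all but finitely many $\la$ modulo $i\pi$, the map $Q\mapsto(Q(\la),Q(\la-\eta))$ is a bijection from $\mathcal S$ onto $\cW^*\oplus\cW^*$.
\end{proposition}

This is proved in Appendix~\ref{app-TQ}.

We shall need the case $n=1$ explicitly. Put $x=\la-\mu_1$, $a=-\sinh x/\sinh(x+\eta)$ and $a'=-\sinh x/\sinh(x-\eta)$. Then
\begin{equation}\label{A1}
 \cA\,1=aa'+d(1-aa')\,e,\qquad \cA\,e=(1+da)(a'+e),
\end{equation}
and $\cB$ is obtained by exchanging $a$ and $a'$. Modulo scalars, $\cA$ and $\cB$ therefore multiply $e-d^{-1}$ by
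\[
 -\frac{\sinh x\,\sinh(x-2\eta)}{\sinh(x+\eta)\sinh(x-\eta)}
 \qquad\text{and}\qquad
 -\frac{\sinh x\,\sinh(x+2\eta)}{\sinh(x+\eta)\sinh(x-\eta)} .
\]
By \eqref{CH},
\[
 \bt|_\cW=\sinh x\,\Big[\frac{q^2}{\sinh(x+\eta)}+\frac{q^{-2}}{\sinh(x-\eta)}\Big].
\]
Hence $\mathcal S$ contains the solution $Q^\circ$ defined by
\begin{equation}\label{Q0}
 Q^\circ(\la)\,1=0,\qquad Q^\circ(\la)\,e=e^{2x}/\sinh x .
\end{equation}

\section{Factorization of the density matrix}\label{sec-main}

\subsection{The inhomogeneous density matrix}

\begin{theorem}\label{th-main}
Let $r\ge4$ and $m\ge1$. For each set $\pi$ of disjoint pairs in $\{1,\dots,m\}$, there is a $\TL_m$-valued rational function $C_\pi$ of the variables $e^{2(\la_i-\la_j)}$, depending only on $r$, $m$ and $\pi$, such that
\begin{equation}\label{main}
 D_m(\la_1,\dots,\la_m)=\sum_\pi C_\pi(\la_1,\dots,\la_m)\prod_{\{i<j\}\in\pi}\omega(\la_i,\la_j)
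\end{equation}
for every even length $L$, all real inhomogeneities, and every admissible eigenvector.
\end{theorem}

\begin{proof}
By continuity, it is enough to consider regular eigenvectors. Fix distinct real $\mu_1,\dots,\mu_n$. We say that $\psi$ is in general position if the set $\mathcal O=\bigcup_j(\mu_j+\eta\mathbb Z)$ contains no zero of $\tau$ and no $\xi_k$.

For $Q\in\mathcal S$, define
\begin{equation}\label{Fsigma}
 F_Q=e^{-\la}\big(Q^-\phi+q\,Q\cA\phi\big),\qquad \sigma_Q=e^{-\la}\,Q\cA D' .
\end{equation}
Let $F^\circ(\la,\mu)$ and $\sigma^\circ(\la,\mu)$ be these functions for $n=1$ and $Q=Q^\circ$. By \eqref{D2}, $F^\circ$ is an affine function of $\omega(\la,\mu)$ with coefficients independent of the state. The function $\sigma^\circ$ does not depend on the state at all.

Identity~\ref{id-exch} of Appendix~\ref{app-id} states that, for regular $\psi$ in general position,
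\begin{equation}\label{exch}
 F_Q(\la)=\sum_{j=1}^nc_j(Q)\,F^\circ(\la,\mu_j)+K_Q(\la).
\end{equation}
Here $c_j(Q)$ is a linear function of $D''_j$, and $K_Q(\la)$ is a linear function of $D',D_1'',\dots,D_n''$. The coefficients of these linear functions do not depend on $L$, on the $\xi_k$, or on $\psi$.

Take $\la\notin\mathcal O$ as in Proposition~\ref{prop-TQ}, and choose $Q$ with $Q(\la)=0$ and $Q(\la-\eta)$ arbitrary. Then $e^\la F_Q(\la)$ is an arbitrary linear functional of the $\cW$-component of $\phi(\la)$. The $\TL_n$-component of $\phi(\la)$ is $D'/d$. Consequently,
\begin{equation}\label{rec}
 D_{n+1}(\la,\mu_1,\dots,\mu_n)=Y\,D'+\sum_{j=1}^n\big[\omega(\la,\mu_j)\,X_j+Y_j\big]D''_j,
\end{equation}
where the linear maps $X_j,Y_j,Y$ depend only on $r$ and on the point $(\la,\mu_1,\dots,\mu_n)$.

These maps can be chosen to be rational in $e^{2\la}$ and the $e^{2\mu_j}$. To see this, form a matrix whose rows are labelled by all the regular eigenvectors, and whose columns are the components of $D'$, $D''_j$ and $\omega(\la,\mu_j)D''_j$. Its entries are rational functions. Choose a minor of maximal size which is not identically zero. Border it with a component of $D_{n+1}$ and with any further row. By \eqref{rec}, on a Zariski dense set of points the bordered determinant is a combination of larger minors of the original matrix. It therefore vanishes identically. Expanding it along the added row gives \eqref{rec} with rational coefficients, for every regular eigenvector.

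Induction on $m$, starting from $D_0=1$ and $D_1=1/d$, now gives \eqref{main}. Finally, a common real translation of the $\xi_k$ and of the $\la_j$ preserves $D_m$ and admissibility. We may thus evaluate $C_\pi$ at the points $\la_j-\la_1+c$, with a fixed generic real $c$. The resulting coefficients depend only on differences.
\end{proof}

\subsection{The homogeneous limit}

\begin{corollary}\label{cor-hom}
Consider the homogeneous chain associated with an ADE diagram of Coxeter number $r\ge4$. Each entry \eqref{LHP} of the reduced density matrix on the heights $a_0,\dots,a_m$ is a polynomial of degree at most $m/2$ in finitely many of the numbers $\partial_\la^k\partial_\mu^l\,\omega(0,0)$. The polynomial is the same for all even $L\ge m$ and all admissible eigenvectors, the ground state included.
\end{corollary}

\begin{proof}
Since $\tau(0)\ne0$, the functions $D_m$ and $\omega$ are holomorphic at the origin. Set $\la_j=\epsilon v_j$, with the $v_j$ chosen so that no denominator of a coefficient $C_\pi$ vanishes identically in $\epsilon$. The $C_\pi$ then have poles of finite order at $\epsilon=0$. The result is the coefficient of $\epsilon^0$ in \eqref{main}.
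\end{proof}

\subsection{The two-point function}

The function $\omega$ is itself determined by the eigenvalue. With $x=\la-\mu$, $\rho_-=\rho(\mu)$ and $\rho_+=\rho(\mu+\eta)$, set
\begin{equation}
 u(\la)=\sum_{s=\pm}\frac{s\,(d\rho_s-d^{-1})}{\sinh2\eta}\,\frac{2}{e^{2(x-s\eta)}-1},\qquad
 \kappa(\la)=-\frac{\sinh\eta\,\sinh3\eta}{d\prod_{k=-1}^2\sinh(x-k\eta)} .
\end{equation}

\begin{proposition}
For a regular eigenvector,
\begin{equation}\label{omega-det}
 \frac{\omega(\la,\mu)-d^{-1}}{\sinh(x+\eta)\sinh(x-\eta)}
 =u(\la)-\frac1{\tau(\la)\det\mathcal J}\,\det\begin{pmatrix}\mathcal J&\mathbf v\\ \mathbf y&0\end{pmatrix},
\end{equation}
where $\mathbf y_j=e^{(2j-2-L)\la}$ and $\mathbf v_k=\delta(\xi_k)\big[\kappa(\xi_k)-u(\xi_k)-u(\xi_k-\eta)\big]$.
\end{proposition}

\begin{proof}
Take $\mu$ generic and call $\Omega(\la)$ the left-hand side. By \eqref{qdet}, $\omega(\mu\pm\eta,\mu)=d\rho_\pm$. Hence $\Omega=u+p/\tau$ with $p$ of range $[-L,L-2]$. By \eqref{D2} and \eqref{A1}, the first equation in \eqref{disc} reads $\Omega(\xi_k)+\Omega(\xi_k-\eta)=\kappa(\xi_k)$. This is the system $\mathcal Jp=\mathbf v$ for the coefficients of $p$, and \eqref{omega-det} is Cramer's rule.
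\end{proof}

\section{Conclusion}

We have proved that the density matrices of the critical ADE chains factorize in the trivial topological sector, for any number of sites and in terms of one function. The inhomogeneities, the length of the chain and the state enter only through this function.

The result has three limitations. The coefficients $C_\pi$ are obtained by finite linear algebra, and we have not given a closed formula for them. If a joint eigenvalue is degenerate, the theorem covers an orthonormal basis of the eigenspace, not every vector in it. Finally, the asymptotic relation in \eqref{phi-inf} uses the triviality of the topological charge. The other sectors, as well as the models away from criticality, are therefore not treated here.

\appendix

\section{Non-vanishing of the dressed Vandermonde determinant}\label{app-J}

We prove Proposition~\ref{prop-reg}. The product of $\det\mathcal J$ over an eigenbasis is the determinant on $\mathcal H$ of the operator obtained by replacing $\tau$ with $\cT$ in $\det\mathcal J$. It is thus an entire function of the $\xi_k$. It suffices to show that it does not vanish when all the gaps $\xi_{k+1}-\xi_k$ are large and positive.

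Let $z_j=e^{2\xi_j}$ and write
\[
 \frac{\tau}{W}=c+\sum_{j=1}^L\frac{x_jz_j}{z-z_j},\qquad
 \frac pW=\sum_{j=1}^L\frac{y_jz_j}{z-z_j},\qquad N_{kj}=\frac{z_j}{q^{-2}z_k-z_j}.
\]
The system \eqref{scalar} becomes
\begin{equation}\label{sys-y}
 y_k\Big(c+\sum_jN_{kj}x_j\Big)+x_k\sum_jN_{kj}y_j=0 .
\end{equation}
Let all the gaps tend to infinity, with any choice of eigenvalue. Then $N_{kj}\to0$ for $j<k$ and $N_{kj}\to-1$ for $j>k$, whereas $N_{kk}=\nu:=-q/(2\sinh\eta)$.

By \eqref{bound-T}, $|\tau/W|\le d+o(1)$ at real points far from all the $\xi_j$. We use this at the midpoint of each gap and at $\pm\infty$. It shows that the $x_j$ remain bounded. Along a subsequence they converge, and the limits $c_k=c-\sum_{j>k}x_j$ satisfy $|c_k|\le d$.

The matrix of \eqref{sys-y} tends to a triangular matrix with diagonal entries $c_k+2\nu x_k$. In the same limit, Lemma~\ref{lem-double}(iii) gives $x_k(c_k+\nu x_k)=2\sinh\eta\;q^{2k-1-L}$. Hence
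\[
 (c_k+2\nu x_k)^2=c_k^2-4q^{2k-L}.
\]
This is non-zero because $|c_k|\le d<2$. \qed

\section{Solutions of the $T$-$Q$ equation}\label{app-TQ}

We prove Proposition~\ref{prop-TQ} in two steps.

\subsection{The dimension of $\mathcal S$ is at least $2\dim\cW$}

In \eqref{Theta}, replace the $\mu_j$ in the factor $S^{-1}$ by real numbers $\mu_j'$ close to them. The deformed operator $\bt$ still preserves $\cW$ and has the limits \eqref{limits}. Let $\tilde w(\la)=\prod_j\sinh(\la-\mu_j')$, $V=w\,\tilde w^-$, and let $t=w^+\tilde w^-\,\bt|_\cW$, which is a polynomial of range $[-2n,2n]$. Consider the equations
\begin{equation}\label{TQ-def}
 \mathsf Q\,t=V^+\mathsf Q^-+V\,\mathsf Q^+,\qquad t\,\mathsf P=V^+\mathsf P^-+V\,\mathsf P^+ .
\end{equation}
Here $\mathsf Q$ is $\cW^*$-valued of range $[-n-3,n+1]$, and $\mathsf P$ is $\cW$-valued of range $[-n+3,n-1]$.

For $\mu'=\mu$, the first equation is \eqref{TQ} with $\mathsf Q=wQ$. The second one has no non-zero solution, by Lemma~\ref{lem-pos} applied to $\mathsf P/w$. This remains true for $\mu'$ near $\mu$. Since the dimension of a kernel can only increase in a limit, it is enough to find $2\dim\cW$ independent solutions $\mathsf Q$ when $\mu'$ is near $\mu$ and the $2n$ numbers $\mu_j,\mu_j'$ are distinct.

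The operator $\bt$ puts a ring around the $2n+2$ ends of $Z$. After a quarter turn of the lower crossings, it is a normalized transfer matrix of the type of Section~\ref{sec-model}. Its inhomogeneities are $\mu_j$, $\mu_j'+\eta$, and a pair $\mu_0,\mu_0+\eta$ with $\mu_0\to-\infty$. Lemma~\ref{lem-double}(iii), which does not use the reality of the inhomogeneities, gives
\begin{equation}\label{quad-t}
 t(\zeta)\,t(\zeta-\eta)=V(\zeta+\eta)\,V(\zeta-\eta)\ne0
\end{equation}
at each of the $2n$ zeros $\zeta$ of $V$.

Let $\mathsf R=\mathsf Q\,t-V^+\mathsf Q^--V\mathsf Q^+$. By \eqref{limits} its two extreme coefficients vanish, so that it has range $[-3n-1,3n-1]$. By \eqref{quad-t},
\begin{equation}\label{rel-R}
 \mathsf R(\zeta)\,t(\zeta-\eta)+V(\zeta+\eta)\,\mathsf R(\zeta-\eta)=0
\end{equation}
for each $\zeta$. The polynomial $\mathsf Q$ has $n+3$ coefficients and $\mathsf R$ has $3n+1$. Suppose that the relations \eqref{rel-R} are independent on the space of all polynomials of the range of $\mathsf R$. Then the map $\mathsf Q\mapsto\mathsf R$ takes its values in a space of dimension $(n+1)\dim\cW$, and its kernel has dimension at least $2\dim\cW$.

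It remains to prove this independence. A dependence is a family of vectors $v_\zeta\in\cW$ such that the weights
\[
 b_\zeta=t(\zeta-\eta)\,v_\zeta,\qquad b_{\zeta-\eta}=V(\zeta+\eta)\,v_\zeta
\]
satisfy $\sum_sb_se^{ks}=0$ for $k=-3n-1,-3n+1,\dots,3n-1$. The sum runs over the $4n$ distinct points $s=\zeta,\zeta-\eta$. Set
\[
 \mathsf P(\la)=V(\la)\,V(\la+\eta)\sum_sb_s\,\frac{e^{n(\la-s)}}{\sinh(\la-s)} .
\]
The sum is $O(e^{-(3n+1)\la})$ at $+\infty$ and $O(e^{(3n+3)\la})$ at $-\infty$. Hence $\mathsf P$ is a polynomial of range $[-n+3,n-1]$. Its values at the points $s$ are
\[
 \mathsf P(\zeta)=V'(\zeta)V(\zeta+\eta)\,t(\zeta-\eta)v_\zeta,\qquad
 \mathsf P(\zeta-\eta)=V'(\zeta)V(\zeta+\eta)V(\zeta-\eta)\,v_\zeta .
\]
By \eqref{quad-t}, the second equation in \eqref{TQ-def} holds at these $4n$ points. Its two sides have only $3n-1$ coefficients, so it holds identically. Thus $\mathsf P=0$, and all the $v_\zeta$ vanish.

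\subsection{The solutions form a fundamental system}

Expand $Q\in\mathcal S$ at $+\infty$ as $\sum_aQ_ae^{a\la}$, with $a\le1$ odd. By \eqref{TQ} and \eqref{limits}, the leading exponent satisfies $q^a+q^{-a}=d$, that is, $a\equiv\pm1\pmod{2r}$.

If $Q_1=Q_{-1}=0$, the leading exponent is at most $1-2r$. Then $e^{r\la}Q$ is $O(e^{(1-r)\la})$ at $+\infty$ and $O(e^{(r-3)\la})$ at $-\infty$. Since $q^r=-1$, it satisfies \eqref{TQ} with $\bt$ replaced by $-\bt$. As $r\ge4$, Lemma~\ref{lem-pos} gives $Q=0$.

The map $Q\mapsto(Q_1,Q_{-1})$ is therefore injective, and it is bijective by the first step. Since $q\neq q^{-1}$, the map $Q\mapsto(Q(\la),Q(\la-\eta))$ is bijective for large $\operatorname{Re}\la$. Its determinant is a non-zero rational function of $z$, which proves the proposition. \qed

\section{Residue identities: exchanging the role of the two sets of variables}\label{app-id}

Throughout this appendix, $\psi$ is in general position and $Q\in\mathcal S$. We consider the rational function of $z$
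\begin{equation}\label{G}
 G_Q=e^{-\la}\Big\{Q^-\big[\phi-(\cB\phi)^-\big]-q\,Q\big[\phi^--\cA\phi\big]\Big\}.
\end{equation}
By Proposition~\ref{prop-disc}, it vanishes at all the inhomogeneities $\xi_k$. Relations \eqref{CH}, \eqref{TQ} and \eqref{phi-inf} give
\[
 -Q\cB\phi=q\,\big(Q^+\phi+e^\la F_Q-e^\la\sigma_Q\big),
\]
and therefore
\begin{equation}\label{GF}
 G_Q=F_Q+F_Q^--\sigma_Q^- .
\end{equation}
We first compute the singularities of $G_Q$ attached to the second set of variables.

\begin{identity}\label{id-res}
The poles of $G_Q$ in $\mathcal O$ are at most simple and lie at the points $\mu_j+k\eta$ with $k=-1,0,1,2$. Their residues, in this order, are
\begin{equation}\label{res}
 e^{-\mu_j}\,c_j(Q)\times\big(-\rho,\ 1-\rho,\ \rho^+-1,\ \rho^+\big)(\mu_j).
\end{equation}
Here $c_j(Q)$ is a linear function of $D_j''$ with coefficients independent of the state, and $c_1(Q^\circ)=1$. Moreover, $F_Q$ and $\sigma_Q$ are $O(z^{-1})$ both at $z=0$ and at $z=\infty$, and $G_Q$ is regular at $z=0$.
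\end{identity}

\begin{proof}
By the Yang--Baxter equation, conjugation by a product of operators $\bar R$ on the strands $1,\dots,n$ permutes the $\mu_j$ simultaneously in $\phi$, $\cA$, $\cB$ and $\bt$. Transforming $Q$ accordingly leaves $G_Q$ unchanged. We may thus take $j=1$.

Write $\mu=\mu_1$, $D''=D_1''$, $e=e_0$ and $g=g_0$. Let $Q_*$ be the residue of $Q$ at $\mu$, and let $\cA_\pm,\cB_\pm,\bt_\pm$ be the residues of $\cA,\cB,\bt$ at $\mu\pm\eta$. The four points $\mu+k\eta$ are distinct modulo $i\pi$ because $r\ge4$. The residues of \eqref{TQ} give
\begin{equation}\label{resTQ}
 Q(\mu\pm\eta)\,\bt_\pm=Q_*,\qquad Q_*\,\bt(\mu)=0 .
\end{equation}

\emph{The points $\mu\pm\eta$.} The residue of $\Theta_\la(X)$ at $\mu-\eta$ depends on $X$ only through $eX$. The residue at $\mu+\eta$ depends on $X$ only through $Xe$. From $e\,\sg\,g=-q^{-1}e\,\se$ and \eqref{pull} we obtain, for $Y\in\TL_{n+1}$,
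\[
 e\,\sg\,(gY)\,\sg^{-1}=e\,\se\,\big(\sE(Y)-q^{-1}Y\big).
\]
The right-hand side is $q\,e\,\se\,Y$ if $Y\in\TL_n$. We also have $eZ\se=e\,\se\,\sE(eZ)$. Together with their mirror images, these relations give
\begin{equation}\label{resAB}
\begin{aligned}
 \cA_-Z&=q^{-1}\,\bt_-\big(g\,\sE(eZ)\big), &\quad \cB_-Z&=\bt_-\big(g\,\sE(Z)-q\,gZ\big),\\
 \cB_+Z&=q\,\bt_+\big(\sE(Ze)\,g^{-1}\big), & \cA_+Z&=\bt_+\big(\sE(Z)\,g^{-1}-q^{-1}Zg^{-1}\big).
\end{aligned}
\end{equation}

\emph{The point $\mu$.} Here $\bar R_0(0)=1$, so $S(\mu)$ commutes with $\se$. It moves the second line of $\phi(\mu)$ to the last position. By \eqref{closure},
\begin{equation}\label{at-mu}
 \cA(\mu)\phi(\mu)=D'e,\qquad \cB(\mu)\phi(\mu)=eD',\qquad \bt(\mu)\phi(\mu)=gD'g^{-1}.
\end{equation}
Set $c=Q_*(eD'')$, $y=Q_*(eD')$ and $y'=Q_*(D'e)$. Recall that $Q_*$ vanishes on $\TL_n$, and note that $eD'e=eD''$. The relation $Q_*(gD'g^{-1})=0$, which follows from \eqref{resTQ}, then reads
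\begin{equation}\label{yy}
 q^{-1}y+q\,y'=c .
\end{equation}

\emph{The residues.} We have $e^\la G_Q=Q^-\phi-(Q\cB\phi)^--q\,Q\phi^-+q\,Q\cA\phi$. Put $\phi_\pm=\phi(\mu\pm\eta)$. Using \eqref{qdet} and \eqref{resTQ}--\eqref{yy}, the residues of this function are
\begin{align*}
 \text{at }\mu-\eta:\quad&\rho\,Q_*(gD'')=-q^{-1}\rho\,c,\\
 \text{at }\mu:\quad&\big(qQ_*\phi_--\rho\,c+q^{-1}y\big)-qQ_*\phi_-+qy'=(1-\rho)\,c,\\
 \text{at }\mu+\eta:\quad&Q_*\phi_+-y+\big(-Q_*\phi_++q\rho^+c-q^2y'\big)=q\,(\rho^+-1)\,c,\\
 \text{at }\mu+2\eta:\quad&-q\rho^+Q_*(D''g^{-1})=q^2\rho^+c .
\end{align*}
This is \eqref{res} with $c_1(Q)=c$. By \eqref{Q0}, $c_1(Q^\circ)=1$.

\emph{The points $z=0,\infty$.} By \eqref{phi-inf} and \eqref{limits}, the functions $\phi$, $\cA\phi$ and $\cA D'$ tend to elements of $\TL_n$, on which $Q$ vanishes. The growth of $Q$ then shows that $F_Q$ and $\sigma_Q$ are $O(z^{-1})$ at both points.

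At $z=0$, write $Q\sim Q_0e^{-3\la}$ and $\cA=\cA(-\infty)+z\cA_1+\cdots$, and let $b=Q_0\cA_1D'$. Since $Q_0\cA(-\infty)=-q^2Q_0$, the first order term of $\phi$ cancels in $F_Q$. Thus $F_Q=qb/(dz)+O(1)$ and $\sigma_Q=b/z+O(1)$. By \eqref{GF}, the coefficient of $1/z$ in $G_Q$ is $b\,[\,q(1+q^2)/d-q^2\,]=0$.
\end{proof}

The pattern \eqref{res} does not depend on $n$. This is what allows the conditions at the $L$ inhomogeneities to be replaced by a sum over the $n$ points $\mu_j$.

Let $\mathcal E$ be the space of rational functions of $z$ which vanish at infinity and have at most simple poles, located at $z=0$ and at $\la=\mu_j,\ \mu_j\pm\eta$. The map $K\mapsto K+K^-$ is injective on $\mathcal E$. Indeed, if $K+K^-=0$, the residues of $K$ at $\mu_j-\eta$, $\mu_j$ and $\mu_j+\eta$ vanish successively, because $r\ge4$. The pole at $z=0$ is multiplied by $1+q^2\neq0$, so it is absent as well. We fix a linear left inverse $\mathcal G$ of this map. It depends only on $r$ and on the $\mu_j$.

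\begin{identity}\label{id-exch}
If $\psi$ is regular, then \eqref{exch} holds with
\begin{equation}
 K_Q=\mathcal G\,\hat\sigma^-,\qquad \hat\sigma=\sigma_Q-\sum_{j=1}^nc_j(Q)\,\sigma^\circ(\cdot,\mu_j).
\end{equation}
\end{identity}

\begin{proof}
Define $\hat F$ and $\hat G$ from $F_Q$ and $G_Q$ in the same way as $\hat\sigma$. By \eqref{GF}, $\hat G=\hat F+\hat F^--\hat\sigma^-$. This function vanishes at the $\xi_k$. By Identity~\ref{id-res}, it has no pole in $\mathcal O$ or at $z=0$, and it vanishes at infinity.

Apart from the zeros of $\tau$, the poles of $\hat F$ are among those allowed in $\mathcal E$. Partial fractions give $\hat F=K+p/\tau$, with $K\in\mathcal E$ and $p$ of range $[-L,L-2]$. Then
\[
 K+K^--\hat\sigma^-=\hat G-p/\tau-(p/\tau)^- .
\]
The left-hand side can have poles only in $\mathcal O$ and at $z=0$, where the right-hand side has none. Both sides vanish at infinity, so both are zero.

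Evaluating the right-hand side at the $\xi_k$ shows that $p$ solves \eqref{scalar}. Hence $p=0$ by regularity. The vanishing of the left-hand side gives $\hat F=K=\mathcal G\,\hat\sigma^-$.
\end{proof}

\end{document}
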